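\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{epigraph}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mn}{M$^{\natural}$}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Complexity of Choice with Distributional Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An institution chooses from $N$ applications in $m$ school--type categories, maximizing a distributional objective first and merit second. Hafalir, Kojima, Yenmez, and Yokote compute this choice in $O(mN^2)$ time when the objective is ordinally concave. Under the same assumption, we compute it in $O(N+m^2\log(2N/m))$ time, with $O(m^2\log(2N/m))$ evaluations of the objective. This many evaluations are necessary, up to a factor of $\log m$ for deterministic algorithms and $\log^3 m$ for randomized ones. The two factors multiply only because the assumption is ordinal: for an \Mn-concave objective, $O(m^2+m^{1+\varepsilon}\log N)$ evaluations suffice.
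\end{abstract}

\maketitle

\section{Introduction}
\epigraph{\textit{By weighing, we know what things are light, and what heavy.}}{\textsc{Mencius}}

A university that cares about the composition of its entering class has to weigh whole classes against one another. It may receive tens of thousands of applications, although its policy distinguishes only a few dozen kinds of applicants. If it takes part in a clearinghouse, it must choose again in every round of deferred acceptance. It therefore matters how the work of choosing grows with the number of applications and with the detail of the policy.

In this paper, we answer this question for the \emph{distribution-conscious choice rule} of \citet{HKYY}, henceforth HKYY. Their main theorem assumes that the distributional objective is \emph{ordinally concave}. It states that the rule maximizes the objective, that its outcome merit dominates every other maximizer, and that this outcome can be found in $O(mN^2)$ time. Here $N$ is the number of applications and $m$ is the number of school--type pairs, which we call categories.

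We first reduce the time to $O(N+m^2\log(2N/m))$ with no further assumption (Theorem \ref{thm:upper}). Our \emph{bisection algorithm} looks at the median undecided application of each category. After $O(m)$ evaluations of the objective, it decides one of these medians, and with it half of what remains of that category. In all, it evaluates the objective $O(m^2\log(2N/m))$ times.

Our main result is that this product cannot be avoided (Theorem \ref{thm:lower}). Whatever the size of the applicant pool, a deterministic algorithm can save at most a factor of order $\log m$. A randomized algorithm that may err can save at most a factor of order $\log^3m$. The proof rests on a \emph{nesting lemma}, which places an arbitrary ordinally concave function inside another one so that values outside reveal nothing about it (Lemma \ref{lem:nest}).

Next, we ask whether the cost comes from using an ordinal notion of concavity. It does. If the objective has the stronger, cardinal property of \Mn-concavity, then $O(m^2+m^{1+\varepsilon}\log N)$ evaluations suffice for every $\varepsilon>0$ (Theorem \ref{thm:cardinal}). In that case, one round of evaluations makes progress in many categories at once.

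Our paper belongs to the literature that applies discrete convex analysis \citep{Murota} to market design. Ordinal concavity originates with \citet{MS03}. \citet{FKY} maximize an ordinally concave function on the subsets of an $N$-element set with $O(N^2)$ evaluations, and they study lexicographic compositions of such functions. With merit as a tie-breaker, the greedy method used there and in HKYY would need $O(mN)$ evaluations for our problem. \citet{MS23} find a maximizer in $O(m^4\log^2L)$ time, where $L$ is the diameter of the domain. They require the domain to be an \Mn-convex set, which ordinal concavity does not imply. For \Mn-concave functions, the scaling algorithms of \citet{Shioura04} and \citet{Tamura} take $O(m^3\log(L/m))$ time, and faster methods exist when the domain is a box \citep{Shioura18}. The general algorithms in these papers start from any feasible point, whereas we use the assumption of HKYY that admitting nobody is feasible. \citet{EMY} extend the axiomatic side of HKYY to preferences over cohorts.

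We know of no earlier lower bound for this problem that multiplies a nearly quadratic term in $m$ by $\log N$. The closest results in spirit are the nearly quadratic bounds of \citet{Kerger} and \citet{ZZQL} for continuous convex optimization from exact function values.

We borrow several ideas. The decisions of the bisection algorithm are maximizer cuts in the sense of \citet{Shioura98}, HKYY, and \citet{MS23}. Discarding half of a list by its median is a standard device in selection \citep{FJ}. Theorem \ref{thm:lower} uses a resisting oracle \citep{NY}, and its randomized part uses an information argument familiar from adaptive sensing \citep{ACD}.

Section \ref{sec:model} sets out the model. Section \ref{sec:ordinal} treats ordinally concave objectives, and Section \ref{sec:cardinal} treats \Mn-concave ones. Section \ref{sec:math} states the key lemmas and sketches the proofs, and Section \ref{sec:conclusion} concludes. Complete proofs are in Appendix \ref{app:proofs}.

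\section{Model}\label{sec:model}

\subsection{Contracts, Categories, and Distributions}
We use the model of HKYY. A university receives a set $X$ of $N$ \textbf{contracts} and has a strict \textbf{merit ranking} $\succ$ over them. The \textbf{category} of a contract is the pair consisting of its school and its student's type. We number the categories that occur in $X$ from $1$ to $m$, so $m\le N$. For $Y\subseteq X$, the \textbf{distribution} $\xi(Y)\in\mathbb Z_+^m$ counts the contracts of $Y$ in each category.

We write $\norm{\xi}$ for the sum of the coordinates of $\xi$ and $\chi_i$ for the $i$th unit vector, and we set $\chi_0=0$. A \textbf{box} is a set $[l,u]=\{\xi\in\mathbb Z^m: l\le\xi\le u\}$. Logarithms written $\log$ have base two.

The set $\Xi^0\subseteq\mathbb Z^m_+$ of \textbf{feasible distributions} contains the zero vector. A set of contracts is feasible if its distribution is. The \textbf{distributional objective} is a function $f:\Xi^0\to\mathbb R_+$, and we put $f=-\infty$ outside $\Xi^0$.

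\begin{definition}\label{def:oc}
The objective $f$ is \textbf{ordinally concave} if, whenever $\xi,\eta\in\Xi^0$ and $\xi_i>\eta_i$, there is $j\in\{0\}\cup\{k:\xi_k<\eta_k\}$ such that $\xi'=\xi-\chi_i+\chi_j$ and $\eta'=\eta+\chi_i-\chi_j$ satisfy
\begin{enumerate}[(i)]
\item $f(\xi')>f(\xi)$, or
\item $f(\eta')>f(\eta)$, or
\item $f(\xi')=f(\xi)$ and $f(\eta')=f(\eta)$.
\end{enumerate}
It is \textbf{\Mn-concave} if $j$ can always be chosen so that $f(\xi')+f(\eta')\ge f(\xi)+f(\eta)$.
\end{definition}

Every \Mn-concave objective is ordinally concave.

\subsection{The Choice Rule and Its Cost}
The \textbf{distribution-conscious choice rule} $C^d$ starts from the empty set. It repeatedly adds the highest-merit contract for which the chosen set can still be extended to a subset of $X$ that maximizes $f$. It stops when there is no such contract. If $f$ is ordinally concave, then $C^d(X)$ \textbf{merit dominates} every subset $Y$ of $X$ that maximizes $f$ (HKYY, Theorem 1). That is, $|C^d(X)|\ge|Y|$ and, for each $k\le|Y|$, the $k$th best contract of $C^d(X)$ ranks at least as high as that of $Y$.

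An algorithm receives $X$ as $m$ unsorted lists, one for each category. It knows $\Xi^0$ and learns about $f$ through \textbf{evaluations}, each of which returns the exact value at one feasible distribution. When we measure time, an evaluation takes constant time, as in HKYY. So do a feasibility test and a merit comparison.

\section{Ordinally Concave Objectives}\label{sec:ordinal}

\subsection{Bisection Algorithm}
The algorithm keeps a set $A$ of accepted contracts and, for each category $i$, a set $U_i$ of undecided contracts. Category $i$ is \textbf{active} if $U_i\ne\emptyset$. Its \textbf{pivot} $z_i$ is then the $\lceil|U_i|/2\rceil$th best contract in $U_i$, and $H_i$ is the set of contracts in $U_i$ that rank above $z_i$. For an inactive category, $H_i=\emptyset$.

\medskip
\noindent\textbf{Bisection Algorithm}
\begin{description}
\item[Input] A set of contracts $X$.
\item[Step 1] Let $A=\emptyset$, and let $U_i$ consist of all contracts of category $i$.
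\item[Step 2] If no category is active, return $A$. Otherwise, let $S=A\cup\bigcup_iH_i$ and $\eta=\xi(S)$. If some active $i$ has $\eta+\chi_i\in\Xi^0$ and $f(\eta+\chi_i)\ge f(\eta)$, go to Step 3. If not, go to Step 4.
\item[Step 3] Take an active $i$ that maximizes $f(\eta+\chi_i)$, breaking ties in favor of the highest pivot. Move $H_i\cup\{z_i\}$ from $U_i$ to $A$, and go to Step 2.
\item[Step 4] If $\eta\in\Xi^0$, let $\theta=\eta+\chi_k$ for any active $k$. Otherwise, find $\theta\notin\Xi^0$ and a category $k$ such that $\theta-\chi_k\in\Xi^0$ and $\xi(A)+\chi_k\le\theta\le\eta$.
\item[Step 5] Among the categories with $\theta_i>\xi_i(A)$, take one that maximizes $f(\theta-\chi_i)$, breaking ties in favor of the lowest pivot. Replace $U_i$ by $H_i$, and go to Step 2.
\end{description}

Step 4 needs only one place where a path from $\xi(A)$ to $\eta$ leaves the feasible set. This is why no convexity of $\Xi^0$ is required.

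\begin{theorem}\label{thm:upper}
Suppose that $f$ is ordinally concave. Then, for each set of contracts $X$, the bisection algorithm
\begin{enumerate}[(i)]
\item returns $C^d(X)$,
\item evaluates $f$ at most $(2m+1)\,m\log(2N/m)$ times, and
\item runs in $O(N+m^2\log(2N/m))$ time.
\end{enumerate}
\end{theorem}

The bound in (iii) is always $O(mN)$, so it improves on that of HKYY by at least a factor of order $N$. When $N\ge m^2\log m$, it is $O(N)$. This is optimal, because the outcome may contain every contract.

\begin{remark}
HKYY also maximize merit subject to attaining a level $\lambda$ of the objective, by applying $C^d$ to $\min\{f,\lambda\}$. If $f$ is pseudo \Mn-concave$^+$ in their sense, then all these functions are ordinally concave (HKYY, Proposition 2). Theorem \ref{thm:upper} then applies to each of these rules, and so to each iteration of their trace algorithm for the Pareto frontier.
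\end{remark}

\subsection{Lower Bounds}
The bisection algorithm spends about $m$ evaluations on each binary digit of each coordinate of $\xi(C^d(X))$. Evaluations return real numbers, so one might hope to learn many digits at once, or to reuse at a fine scale what was learned at a coarse one. The next result leaves little room for either.

\begin{theorem}\label{thm:lower}
There are constants $c>0$ and $m_0$ with the following property. For all $N\ge m\ge m_0$, there are a set $X$ of $N$ contracts in $m$ categories and a box $\Xi^0$ such that:
\begin{enumerate}[(i)]
\item a deterministic algorithm that finds $C^d(X)$ for every ordinally concave $f$ on $\Xi^0$ makes at least
\[c\,\frac{m^2\log(2N/m)}{\log m}\]
evaluations in the worst case, and
\item a randomized algorithm that finds $C^d(X)$ with probability at least $2/3$ for every such $f$ makes at least $c\,m^2\log(2N/m)/\log^3m$ evaluations in the worst case.
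\end{enumerate}
\end{theorem}

The algorithms in Theorem \ref{thm:lower} may do unlimited computation between evaluations. The gap between Theorems \ref{thm:upper} and \ref{thm:lower} does not depend on $N$.

\section{Cardinally Concave Objectives}\label{sec:cardinal}
Reserves and the related policies in Examples 2--4 of HKYY are \Mn-concave. For such objectives, the quadratic term is paid only once.

\begin{theorem}\label{thm:cardinal}
For each $\varepsilon>0$, there is a deterministic algorithm that finds $C^d(X)$ with
\[O(m^2+m^{1+\varepsilon}\log N)\]
evaluations whenever $f$ is \Mn-concave. The implied constant depends only on $\varepsilon$.
\end{theorem}

Like Theorem \ref{thm:lower}, this result counts evaluations only, and not feasibility tests or other work. Together, the two theorems separate the two notions of concavity by almost a factor of $m$. When $\log N$ is about $m^{1-\varepsilon}$, an \Mn-concave objective needs $O(m^2)$ evaluations, while an ordinally concave one may need $\Omega(m^{3-\varepsilon}/\log m)$.

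\section{Key Mathematical Results and Proof Sketches}\label{sec:math}

\subsection{Merit as a Tie-Breaker}
Give the $k$th best contract of $X$ the weight $2^{-k}$, and let $\omega(Y)$ be the total weight of $Y\subseteq X$. Say that $Y$ \textbf{beats} $Y'$ if $Y$ is feasible and $(f(\xi(Y)),\omega(Y))$ is lexicographically larger than $(f(\xi(Y')),\omega(Y'))$. This orders the feasible subsets linearly. We write $Y+x$ and $Y-x$ for adding and removing a contract, with $Y\pm\emptyset=Y$.

\begin{lemma}\label{lem:sets}
Suppose that $f$ is ordinally concave, and let $Y^*=C^d(X)$.
\begin{enumerate}[(i)]
\item $Y^*$ beats every other subset of $X$.
\item If $Y$ and $Y'$ are feasible and $x\in Y\setminus Y'$, then there is $x'\in(Y'\setminus Y)\cup\{\emptyset\}$ such that $Y-x+x'$ beats $Y$ or $Y'+x-x'$ beats $Y'$.
\item Every subset of $Y^*$ is feasible. If $x'\in Y^*$, and $x\succ x'$ has the same category, then $x\in Y^*$.
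\end{enumerate}
\end{lemma}

By (ii), the best addition to a set belongs to $Y^*$ if it is an improvement. Likewise, the best removal lies outside $Y^*$ if it is an improvement. These two facts justify Steps 3 and 5.

\subsection{Nesting Ordinally Concave Functions}\label{sec:nest}
Fix a box $B$, disjoint sets of coordinates $G^+$ and $G^-$, integers $a$ and $b$, and a real number $r$. Define
\[
D(\xi)=\sum_{j\in G^+}(a-\xi_j)^+,\qquad E(\xi)=\sum_{j\in G^-}(\xi_j-b)^+,\qquad \sigma(\xi)=\norm{\xi}-r,
\]
where $t^+=\max\{t,0\}$. Assume that the box $B'=\{\xi\in B: D(\xi)=E(\xi)=0\}$ is nonempty. Let $g(\xi)=\sum_ig_i(\xi_i)$, where each $g_i$ is concave and $|g_i(t+1)-g_i(t)|\le2$ for all $t$. For $\xi\in B\setminus B'$, put
\begin{equation}\label{eq:shell}
F(\xi)=g(\xi)-6D(\xi)-6E(\xi)+3\tau(\xi),\qquad
\tau(\xi)=\begin{cases}\sigma(\xi)&\text{if }E(\xi)=0,\\-\sigma(\xi)&\text{if }D(\xi)=0,\\-|\sigma(\xi)|&\text{otherwise.}\end{cases}
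\end{equation}

\begin{lemma}[Nesting lemma]\label{lem:nest}
Let $f'$ be any ordinally concave function on $B'$ whose values exceed all values of $F$. Then the function that equals $f'$ on $B'$ and $F$ on $B\setminus B'$ is ordinally concave on $B$.
\end{lemma}

To prove Theorem \ref{thm:lower}, we apply this lemma repeatedly, each time with $O(\log m)$ randomly chosen coordinates in $G^+\cup G^-$. That is enough to make $\tau=-|\sigma|$ at every point the algorithm has evaluated, so $\tau$ gives nothing away. The terms $D$ and $E$ are masked by $g$. Each application survives $\Omega(m)$ evaluations by a deterministic algorithm, and there is room for $\Omega(m\log(2N/m)/\log m)$ applications.

\subsection{Cutting Many Coordinates at Once}
Call $F:\mathbb Z^n\to\mathbb R\cup\{-\infty\}$ \textbf{regular} if it is \Mn-concave and one-to-one on its domain $\dom F=\{\xi:F(\xi)>-\infty\}$, and this domain is finite and nonempty. Let $\xi^*$ denote its maximizer.

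\begin{lemma}[Block-cut lemma]\label{lem:block}
Let $F$ be regular, $\alpha\in\mathbb Z^n$, and $\emptyset\ne P\subseteq\{1,\dots,n\}$. Suppose that $F(\alpha+\chi_i)>F(\alpha+\chi_j)$ for all $i\in P$ and $j\in\{0,\dots,n\}\setminus P$. Let $\zeta$ maximize $F$ among the vectors that agree with $\alpha$ outside $P$ and have coordinate sum $\norm{\alpha}+1$. Then $\xi^*_i\ge\zeta_i$ for all $i\in P$.
\end{lemma}

Thus $O(n)$ evaluations produce a smaller problem whose solution bounds $\xi^*$ in all the coordinates of $P$. We prove Theorem \ref{thm:cardinal} by solving the smaller problem approximately and recursively.

\section{Conclusion}\label{sec:conclusion}
Choosing with an ordinally concave objective takes time linear in the number of applications, plus about $m^2\log(2N/m)$ evaluations of the objective. Such an objective can behave in unrelated ways at different scales, so an algorithm has to pay for each scale separately. Cardinal concavity ties the scales together and makes each one much cheaper.

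We have not determined the exact order of the number of evaluations. A factor of $\log m$ separates Theorems \ref{thm:upper} and \ref{thm:lower} for deterministic algorithms, and a factor of $\log^3m$ separates them for randomized ones. Whether the bisection algorithm is optimal up to a constant remains open.

\appendix

\section{Main Proofs}\label{app:proofs}

\subsection*{Proof of Lemma \ref{lem:sets}}
(i) Let $Y^\circ$ be the subset that beats all others. Suppose that the rule has so far chosen the $k$ best contracts of $Y^\circ$. The next contract of $Y^\circ$, if there is one, can be added. Consider a contract outside $Y^\circ$ that ranks above all the remaining contracts of $Y^\circ$. It cannot be added, because a maximizer of $f$ containing it and the $k$ chosen contracts would weigh more than $Y^\circ$. By induction, the rule returns $Y^\circ$.

(ii) Let $i$ be the category of $x$. If $Y'\setminus Y$ contains a contract $x'$ of category $i$, then exchanging $x$ and $x'$ preserves both distributions and raises the weight of one of the two sets. Otherwise, $\xi_i(Y)>\xi_i(Y')$, and we take $j$ from Definition \ref{def:oc}. Let $x'=\emptyset$ if $j=0$. If $j\neq0$, let $x'\in Y'\setminus Y$ have category $j$, which is possible because $\xi_j(Y)<\xi_j(Y')$. In cases (i) and (ii) of the definition, we are done. In case (iii), the two weights change by opposite nonzero amounts, so one of them rises.

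(iii) Let $A\subseteq Y^*$ be feasible and $x\in Y^*\setminus A$. Apply (ii) to $Y^*$, $A$, and $x$. Then $x'=\emptyset$, and nothing beats $Y^*$, so $A+x$ beats $A$ and is feasible. The first statement follows by induction from $A=\emptyset$. If the second failed, $Y^*-x'+x$ would beat $Y^*$. \qed

\subsection*{Proof of Theorem \ref{thm:upper}}
For part (i), we show that each iteration preserves
\begin{equation}\label{eq:inv}
A\subseteq Y^*\subseteq A\cup\textstyle\bigcup_iU_i .
\end{equation}
By Lemma \ref{lem:sets}(iii), it suffices to prove that $z_i\in Y^*$ in Step 3 and that $z_i\notin Y^*$ in Step 5.

\emph{Case 1: Step 3 is performed.} Suppose that $z_i\notin Y^*$. Apply Lemma \ref{lem:sets}(ii) to $S+z_i$, $Y^*$, and $z_i$. It gives $x'\in(Y^*\setminus S)\cup\{\emptyset\}$ such that $S+x'$ beats $S+z_i$. Since $f(\eta+\chi_i)\ge f(\eta)$, we have $x'\ne\emptyset$. By \eqref{eq:inv}, $x'\in U_j\setminus H_j$ for some active $j$, so $z_j\succeq x'$. Then $S+z_j$ also beats $S+z_i$, contrary to the choice of $i$.

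\emph{Case 2: Steps 4 and 5 are performed.} We first explain how to find $\theta$ when $\eta\notin\Xi^0$. The distribution $\xi(A)$ is feasible by Lemma \ref{lem:sets}(iii). Raise its coordinates to those of $\eta$, one after another, and let $k$ be the first coordinate whose increase destroys feasibility. Bisect along coordinate $k$, keeping a feasible lower end and an infeasible upper end, until the two ends are adjacent. This yields $\theta$ after $O(m+\log N)$ feasibility tests.

Whether or not $\eta$ is feasible, we have $f(\theta-\chi_k)>f(\theta)$, and $k$ belongs to $J=\{j:\theta_j>\xi_j(A)\}$. Hence the category $i$ of Step 5 satisfies $f(\theta-\chi_i)>f(\theta)$. Every $j\in J$ is active and has $\theta_j\le\eta_j+1$. So we can build a set $Z$ with distribution $\theta$ by adding to $A$, for each $j\in J$, the pivot $z_j$ and some members of $H_j$.

Suppose that $z_i\in Y^*$. Apply Lemma \ref{lem:sets}(ii) to $Y^*$, $Z-z_i$, and $z_i$. It gives $x'\in(Z\setminus Y^*)\cup\{\emptyset\}$ such that $Z-x'$ beats $Z-z_i$. Since $f(\theta-\chi_i)>f(\theta)$, we have $x'\ne\emptyset$. By \eqref{eq:inv}, $x'\notin A$. Thus $x'$ has a category $j\in J$, and $x'\succeq z_j$. Then $Z-z_j$ also beats $Z-z_i$, contrary to the choice of $i$. This proves (i).

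Each iteration replaces some $|U_i|$ by at most $\lfloor|U_i|/2\rfloor$. By concavity of the logarithm, the number of iterations is at most
\[\sum_{i=1}^m\bigl(1+\log\xi_i(X)\bigr)\le m\log(2N/m).\]
An iteration evaluates $f$ only at $\eta$, at points $\eta+\chi_i$, and at points $\theta-\chi_i$. This proves (ii).

We recompute $z_i$ and $H_i$ only when $U_i$ changes, and this takes $O(|U_i|)$ time \citep{BFPRT}. The sizes fall geometrically, so all the work on the lists takes $O(N)$ time. The rest of an iteration takes $O(m+\log N)$ time, since the points examined can be generated by that many single-coordinate changes. If $\log N\le m$, this adds $O(m^2\log(2N/m))$ in total. If $\log N>m$, it adds $O(\log^3N)=O(N)$. This proves (iii). \qed

\subsection*{Proof of Lemma \ref{lem:nest}}
Call a move within $B$ a \emph{repair} if it has two properties. First, it raises one coordinate by one, lowers one coordinate by one, or does both. Second, it reduces one of $D$ and $E$ by one and leaves the other unchanged.

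A repair strictly increases the combined function. This is clear if it ends in $B'$. Otherwise, note that $\tau$ is the minimum of the term $\sigma$, present when $D>0$, and the term $-\sigma$, present when $E>0$. A repair adds no term to this minimum. Hence it raises $F$ by at least $6-2-3$ if one coordinate changes, and by at least $6-4$ if two do.

Take $\xi,\eta\in B$ with $\xi_i>\eta_i$. We verify Definition \ref{def:oc}.

\emph{Step 1.} If $i\in G^-$ and $\xi_i>b$, then the move to $\xi-\chi_i$ is a repair. If $i\in G^+$ and $\eta_i<a$, then the move to $\eta+\chi_i$ is a repair. In both cases, $j=0$ works. Assume that neither case holds. Then neither of these two moves changes $D$ or $E$.

\emph{Step 2.} Consider any $j$ with $\xi_j<\eta_j$. If $j\in G^+$ and $\xi_j<a$, then the move from $\xi$ to $\xi-\chi_i+\chi_j$ is a repair. If $j\in G^-$ and $\eta_j>b$, then the move from $\eta$ to $\eta+\chi_i-\chi_j$ is a repair. Assume that neither case holds for any such $j$. Then the coordinates with $\xi_j<\eta_j$ contribute nothing to $D$ or $E$ at any point between $\xi$ and $\eta$. Therefore,
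\begin{equation}\label{eq:DE}
D(\xi)\le D(\eta)\quad\text{and}\quad E(\eta)\le E(\xi),
\end{equation}
and no exchange allowed in Definition \ref{def:oc} changes $D$ or $E$ at either point.

\emph{Step 3.} If $D(\eta)>0=E(\eta)$, then $F(\eta+\chi_i)-F(\eta)\ge3-2$. If $E(\xi)>0=D(\xi)$, then $F(\xi-\chi_i)-F(\xi)\ge3-2$. In both cases, $j=0$ works. If neither holds, then \eqref{eq:DE} gives
\[D(\eta)>0\implies E(\eta)>0\implies E(\xi)>0\implies D(\xi)>0\implies D(\eta)>0 .\]
So these four numbers are all zero or all positive. If they are zero, then $\xi,\eta\in B'$, and we use the ordinal concavity of $f'$. If they are positive, then every allowed exchange changes $F$ exactly as it changes $g-3|\sigma|$. The latter is a separable concave function plus a concave function of the coordinate sum, so it is \Mn-concave \citep[Section 6.3]{Murota}. This supplies the required $j$. \qed

\subsection*{Proof of Theorem \ref{thm:lower}}
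Throughout, $m$ is sufficiently large and $s=\lceil12\ln m\rceil$. Let $L_0$ be the largest power of $4$ that is at most $N/m$. Let $X$ have at least $L_0$ contracts in each category, and let $\Xi^0=\{0,\dots,L_0\}^m$.

\medskip\noindent\emph{Step 1: A family of objectives.}
We shrink a box in \emph{phases}, one for each $L=L_0,L_0/4,\dots,1$. At the start of a phase, the box is a cube of side $L$. We translate coordinates so that it is $\{0,\dots,L\}^m$, and we set
\[a=\lceil3L/4\rceil,\qquad b=\lfloor L/4\rfloor,\qquad r=mL/2 .\]
Let $I=\{1,\dots,m\}\times\{+,-\}$, and define $h(\xi)\in\mathbb R^I$ by $h_{i,+}(\xi)=(a-\xi_i)^+$ and $h_{i,-}(\xi)=(\xi_i-b)^+$.

A phase has $\lfloor m/(24s)\rfloor$ \emph{stages}. A stage is specified by a vector $w\in[0,2]^I$ and by disjoint sets $G^+$ and $G^-$, each consisting of $s$ coordinates not yet used in the phase. At most $m/12$ coordinates are used by the stages of a phase. Let $G=(G^+\times\{+\})\cup(G^-\times\{-\})$, and let $\one_G\in\mathbb R^I$ be its indicator vector. The stage defines $F$ on $B\setminus B'$ by \eqref{eq:shell}, where $B$ is the current box and $g=-\ip{w}{h}$. This $g$ meets the requirements of Section \ref{sec:nest}. The current box then becomes $B'$.

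If $L\ge4$, we end the phase with one more application of \eqref{eq:shell}, in which $g=0$, $G^+=\emptyset$, and $G^-$ is the set of all unused coordinates. What remains is a cube of side $L/4$.

All these functions $F$ are bounded by $19mL_0$ in absolute value. Add $40mL_0k$ to the $k$th of them, and assign a still larger constant value to the final box. By Lemma \ref{lem:nest}, applied from the inside out, the resulting function $f:\Xi^0\to\mathbb R_+$ is ordinally concave. Its maximizers are the points of the final box. There are at least $\frac13\log(2N/m)$ phases, so the total number of stages is
\[T=\Omega\bigl(m\log(2N/m)/\log m\bigr).\]
At the cost of one evaluation, we may assume that an algorithm evaluates the distribution of its output. A successful run then evaluates a point of the final box.

\medskip\noindent\emph{Step 2: Random coordinates.}
Say that $G$ \emph{catches} $\xi\in B$ if $\sigma(\xi)\le0$ and $D(\xi)>0$, or if $\sigma(\xi)>0$ and $E(\xi)>0$. In that case, $\xi\notin B'$ and
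\begin{equation}\label{eq:caught}
F(\xi)=-\ip{w+6\,\one_G}{h(\xi)}-3|\sigma(\xi)| .
\end{equation}
Suppose that $G^+$ and $G^-$ are drawn uniformly, without replacement, from a set $R$ of at least $5m/6$ coordinates. Then, for each $\xi\in B$ and distinct $p,p'\in I$,
\begin{equation}\label{eq:sample}
\Pr[G\text{ does not catch }\xi]\le m^{-2},\qquad \Pr[p\in G]\le\frac{2s}m,\qquad\Pr[p,p'\in G]\le\frac{4s^2}{m^2}.
\end{equation}
The last two bounds are immediate. For the first, if $\sigma(\xi)\le0$, then at least $m/3$ coordinates have $\xi_i<3L/4$. At least $m/6$ of them lie in $R$, and $G^+$ misses all of these with probability at most $(5/6)^s\le m^{-2}$. If $\sigma(\xi)>0$, then at least $m/3$ coordinates have $\xi_i>L/4$, and the same argument applies to $G^-$.

\medskip\noindent\emph{Step 3: Proof of (i).}
Let $q=\lfloor m/1728\rfloor$. We choose the stages one at a time, each after $q$ further evaluations. A point outside the current box $B$ already has a value, which we report. At a point $\xi\in B$, we report
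\[-\ip{\one}{h(\xi)}-3|\sigma(\xi)|\]
plus the additive constant of the stage, where $\one$ is the all-ones vector. We must find $G$ and $w$ that agree with these reports.

Let $\Pi$ be the orthogonal projection of $\mathbb R^I$ onto the span of the vectors $h(\xi)$, where $\xi$ ranges over the points of $B$ evaluated in this stage. Its trace is at most $q$, so at most $144q\le m/12$ of its diagonal entries exceed $1/144$. Let $R$ consist of the unused coordinates $i$ for which the diagonal entries at $(i,+)$ and $(i,-)$ are both at most $1/144$. Then $|R|\ge5m/6$. Draw $G$ from $R$.

Call an entry of $\Pi$ \emph{large} if its absolute value exceeds $1/(24s)$. Each row has Euclidean length at most one, so it has at most $576s^2$ large entries. By \eqref{eq:sample}, with probability at least
\[1-\frac q{m^2}-2m\,(576s^2)^2\,\frac{4s^2}{m^2}>0,\]
the set $G$ catches all the evaluated points of $B$, and no row has two large entries in the columns of $G$. Fix such a $G$. For $p'\in G$, we have $|\Pi_{pp'}|\le\sqrt{\Pi_{p'p'}}\le1/12$. Hence every coordinate of $\Pi\one_G$ has absolute value at most $1/12+2s/(24s)=1/6$, and
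\[w=\one-6\,\Pi\one_G\]
belongs to $[0,2]^I$. The vector $\one_G-\Pi\one_G$ is orthogonal to $h(\xi)$ for every evaluated $\xi\in B$. So \eqref{eq:caught} agrees with the reports, and $B'$ contains no evaluated point.

After $T$ stages, we have an ordinally concave objective on which none of the first $Tq$ evaluations lies in the final box. (If the algorithm stops earlier, the same choices are made with fewer evaluated points.) This proves (i).

\medskip\noindent\emph{Step 4: Proof of (ii).}
Now choose every stage at random. Draw $G$ from the unused coordinates. Independently, draw the coordinates of $w$ as independent normal variables with mean $1$ and variance $\nu^2=1/(4\ln m)$, conditioned on $w\in[0,2]^I$. The excluded event has probability at most $4me^{-1/(2\nu^2)}=4/m$. Let $q'=\lfloor c'm/\ln^2m\rfloor$, where $c'>0$ is a small constant. By averaging over the algorithm's random choices, it suffices to consider a deterministic algorithm facing this random objective.

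\begin{claim}\label{claim:stage}
Fix a stage and all earlier ones. A deterministic strategy that adaptively evaluates at most $q'$ points of $B$ evaluates a point of $B'$ with probability at most $1/2$.
\end{claim}

\begin{proof}
Consider two experiments in which $w$ is not conditioned. In the first, the strategy is told the right-hand side of \eqref{eq:caught}. In the second, it is told the same expression without the term $6\,\one_G$. (In both, we add the constant of the stage.) Let $\mathcal E$ be the event that $G$ fails to catch some evaluated point. The true values obey \eqref{eq:caught} until such a point is evaluated, and no point of $B'$ is caught. So the probability in the claim is at most $\Pr_1[\mathcal E]+4/m$. In the second experiment, the evaluated points are independent of $G$, so $\Pr_2[\mathcal E]\le1/m$ by \eqref{eq:sample}.

To compare the experiments, apply Gram--Schmidt to the successive vectors $h(\xi)$. Given the past, the $t$th answer is equivalent to the inner product of $w+6\,\one_G$, or of $w$, with a vector $v_t$. This vector is determined by the past, and it is either zero or a unit vector orthogonal to its predecessors. In the latter case, conditional on $G$ and the past, the inner product is normal with variance $\nu^2$ in both experiments, and the two means differ by $6\ip{\one_G}{v_t}$.

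Let $\Pi$ be the projection onto the span of the $v_t$. By the chain rule, the Kullback--Leibler divergence of the joint law of $G$ and the answers in the second experiment, relative to the first, is
\[\frac{18}{\nu^2}\,\mathbb E_2\sum_t\ip{\one_G}{v_t}^2=72\ln m\cdot\mathbb E_2\ip{\one_G}{\Pi\one_G}.\]
In the second experiment, $\Pi$ is independent of $G$. Its trace is at most $q'$, and $\sum_{p,p'}|\Pi_{pp'}|\le2m\sqrt{q'}$ by the Cauchy--Schwarz inequality. By \eqref{eq:sample}, the divergence is at most
\[72\ln m\left(\frac{2sq'}m+\frac{8s^2\sqrt{q'}}m\right),\]
which is at most $1/8$ for small $c'$ and large $m$. Pinsker's inequality gives $\Pr_1[\mathcal E]\le\Pr_2[\mathcal E]+1/4$. The claim follows, since $1/4+5/m\le1/2$.
\end{proof}

Let $B_k$ be the box at the start of stage $k$, and let $B_{T+1}$ be the final box. Let $t_k$ be the time of the first evaluation in $B_k$, or $\infty$ if there is none. The stages before $k$ determine $B_k$ and the values of $f$ outside it. They therefore determine $t_k$ and the point evaluated at that time. From then on, the evaluations inside $B_k$ form a strategy as in Claim \ref{claim:stage}. So, conditional on the earlier stages, $t_{k+1}\ge t_k+q'$ with probability at least $1/2$.

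By the Azuma--Hoeffding inequality, this happens in at least $T/4$ stages, except with probability at most $e^{-T/8}$. Hence an algorithm with at most $Tq'/4$ evaluations reaches the final box with probability at most $e^{-T/8}<2/3$. Since $Tq'=\Omega(m^2\log(2N/m)/\log^3m)$, this proves (ii). \qed

\subsection*{Proof of Lemma \ref{lem:block}}
Give each vector the additional coordinate $\xi_0=-\norm{\xi}$. Then \Mn-concavity is equivalent to the following property \citep[Theorem 6.2]{Murota}. For $\xi,\eta\in\dom F$ and $i\in\{0,\dots,n\}$ with $\xi_i>\eta_i$, there is $j\in\{0,\dots,n\}$ with $\xi_j<\eta_j$ such that
\begin{equation}\label{eq:exc}
F(\xi)+F(\eta)\le F(\xi-\chi_i+\chi_j)+F(\eta+\chi_i-\chi_j).
\end{equation}
Here the arguments of $F$ are still vectors in $\mathbb Z^n$, and $\chi_0=0$.

Suppose that $\zeta_i>\xi_i^*$ for some $i\in P$. Apply \eqref{eq:exc} to $\zeta$, $\xi^*$, and $i$. Since $\xi^*$ is the unique maximizer, some $\zeta'=\zeta-\chi_i+\chi_j$ has $F(\zeta')>F(\zeta)$. The choice of $\zeta$ implies that $j\notin P$.

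Let $\eta=\alpha+\chi_i$. On $\{0,\dots,n\}\setminus P$, the vectors $\zeta'$ and $\eta$ differ only in that $\zeta'_j=\eta_j+1$. So \eqref{eq:exc}, applied to $\zeta'$, $\eta$, and $j$, gives $k\in P$ with
\[F(\zeta')+F(\eta)\le F(\zeta-\chi_i+\chi_k)+F(\eta'),\qquad\text{where }\eta'=\alpha+\chi_i+\chi_j-\chi_k .\]
The first term on the right is at most $F(\zeta)$. Hence $F(\eta')>F(\eta)$.

If $k=i$, then $\eta'=\alpha+\chi_j$, and this contradicts the hypothesis. If $k\ne i$, apply \eqref{eq:exc} to $\alpha+\chi_k$, $\eta'$, and $k$. The only available partners are $i$ and $j$, and both give
\[F(\alpha+\chi_k)+F(\eta')\le F(\eta)+F(\alpha+\chi_j).\]
Thus $F(\alpha+\chi_k)<F(\alpha+\chi_j)$, which again contradicts the hypothesis. \qed

\subsection*{Proof of Theorem \ref{thm:cardinal}}
We first need a form of the law of aggregate demand for \Mn-concave functions \citep[compare][]{MY}.

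\begin{lemma}\label{lem:count}
Let $F$ be regular, $\dom F\subseteq[l,u]$, and $\alpha\in\dom F$. Let $Q=\{i:F(\alpha+\chi_i)<F(\alpha)\}$. Then $\sum_{i\in Q}(\xi^*_i-l_i)\le\norm{\alpha-l}$.
\end{lemma}

\begin{proof}
Let $Q(\xi)=\{i\in Q:\xi_i<\xi_i^*\}$. Starting from $\xi=\alpha$, we move $\xi$ within $\dom F$ so that $\norm{\xi}=\norm{\alpha}$ and $F(\xi+\chi_k)<F(\xi)$ for all $k\in Q(\xi)$.

Suppose that $Q(\xi)$ contains some $i$. Definition \ref{def:oc}, applied to $\xi^*$, $\xi$, and $i$, gives $j$ with $F(\xi+\chi_i-\chi_j)>F(\xi)$. Then $j\ne0$, and so $\xi_j>\xi_j^*$. Keep this $j$, choose $i\in Q(\xi)$ anew to maximize $F(\xi+\chi_i-\chi_j)$, and put $\eta=\xi+\chi_i-\chi_j$. We have $Q(\eta)\subseteq Q(\xi)$. If $k\in Q(\eta)$ and $\eta+\chi_k\in\dom F$, then Definition \ref{def:oc}, applied to $\eta+\chi_k$, $\xi$, and $k$, gives
\begin{align*}
F(\eta+\chi_k)+F(\xi)&\le\max\{F(\eta)+F(\xi+\chi_k),\ F(\xi+\chi_i)+F(\xi+\chi_k-\chi_j)\}\\
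&<F(\eta)+F(\xi).
\end{align*}
So we may replace $\xi$ by $\eta$. Each move reduces the $\ell_1$-distance to $\xi^*$, so eventually $Q(\xi)=\emptyset$. At that point, $\sum_{i\in Q}(\xi_i^*-l_i)\le\norm{\xi-l}=\norm{\alpha-l}$.
\end{proof}

The function $\xi\mapsto F(-\xi)$ is regular whenever $F$ is. Hence Lemmas \ref{lem:block} and \ref{lem:count} have mirror images, with removals in place of additions and upper bounds in place of lower bounds.

A \emph{problem} is a regular function $F$ together with a box $[l,u]\supseteq\dom F$ such that $l\in\dom F$. Its \emph{width} is $\norm{u-l}$. Exchanging with $l$ shows that $[l,\xi]\subseteq\dom F$ for every $\xi\in\dom F$. By \eqref{eq:exc}, imposing bounds on any of the coordinates $0,\dots,n$ preserves \Mn-concavity. In particular, restricting a problem to a sub-box that contains $\xi^*$ gives another problem.

\begin{lemma}\label{lem:halve}
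Let $\kappa\ge2$ and $t\ge0$ be integers. Consider a problem with a known domain, $n\le\kappa^t$ coordinates, and width $W_0\ge32^tn$. A sub-box that contains $\xi^*$ and has width at most $W_0/2$ can be found with at most $640^t\kappa n$ evaluations. The values are used only in comparisons.
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=0$, then $n=1$. Put $\xi=l+\lfloor W_0/2\rfloor$. Keep $[\xi+1,u]$ if $F(\xi+1)>F(\xi)$, and keep $[l,\xi]$ otherwise.

Let $t\ge1$. We work in rounds, restricting $F$ to the current box $[l,u]$, for as long as its width $W$ exceeds $W_0/2$. In a round, put
\[\delta_i=\left\lceil\frac{u_i-l_i+W/n}8\right\rceil,\qquad\beta_i=\max\{l_i,u_i-\delta_i\}.\]
Since $W\ge16n$, we have $\norm{\delta}\le W/4+n\le3W/8$. We first select a nonempty set $K$ of coordinates.

\emph{Case 1: $\beta\in\dom F$.} Let $\alpha$ be a maximal point of $\dom F\cap[l,l+\delta]$. With at most $2n+2\le4n$ evaluations, find
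\[K^+=\{i:F(\alpha+\chi_i)>F(\alpha)\},\qquad K^-=\{i:F(\beta-\chi_i)>F(\beta)\}.\]
We have $\alpha_i-l_i=\delta_i$ on $K^+$, and $u_i-\beta_i=\delta_i$ on $K^-$. By Lemma \ref{lem:count} and its mirror image,
\[\sum_{i\notin K^+\cup K^-}(u_i-l_i)\le\norm{\alpha-l}+\norm{u-\beta}\le3W/4 .\]
So we can choose $K\in\{K^+,K^-\}$ with $\sum_{i\in K}(u_i-l_i)\ge W/8$. Call the round \emph{upward} if we choose $K^+$, and \emph{downward} otherwise.

\emph{Case 2: $\beta\notin\dom F$.} Replace $\beta$ by a minimal point of $[l,\beta]\setminus\dom F$, and let $K=\{i:\beta_i>l_i\}$. Then $\beta-\chi_i\in\dom F$ exactly when $i\in K$, and $u_i-\beta_i\ge\delta_i$ on $K$. Evaluate these $|K|$ points, and call the round downward.

In either case, let $P$ consist of the $\min\{|K|,\lceil n/\kappa\rceil\}$ members of $K$ with the largest values of $F(\alpha+\chi_i)$ in an upward round, or of $F(\beta-\chi_i)$ in a downward round. Then $|P|\le\kappa^{t-1}$, and $P$ satisfies the hypothesis of Lemma \ref{lem:block} or of its mirror image. The number $\gamma=\sum_{i\in P}\delta_i$ satisfies
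\begin{equation}\label{eq:gamma}
\gamma\ge\frac{|P|W}{8n}\qquad\text{and}\qquad\gamma\ge\frac18\sum_{i\in P}(u_i-l_i).
\end{equation}
In Case 1, $\gamma\ge W/(32\kappa)$: use the first inequality if $|P|\ge n/\kappa$, and the second if $P=K$. In Case 2, $|K|\le\kappa|P|\le8\kappa n\gamma/W$. So the round has used at most $128\kappa n\gamma/W$ evaluations so far.

Now form a problem on the coordinates in $P$. In an upward round, fix the other coordinates at $\alpha$ and require $\norm{\xi}\le\norm{\alpha}+1$. In a downward round, fix them at $\beta$ and require $\norm{\xi}\le\norm{\beta}-1$. In both cases, add a sufficiently large multiple of $\norm{\xi}$ to $F$; that is, compare coordinate sums first and values of $F$ second. The new function is regular. The bottom of its box is in its domain, since it lies below $\alpha$, or below $\beta-\chi_i$ for $i\in P$. Its maximizer is the point $\zeta$ of Lemma \ref{lem:block} or of its mirror image.

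By \eqref{eq:gamma}, the new problem has width at most $8\gamma$, and $\gamma/2\ge32^{t-1}|P|$. Hence at most four applications of the induction hypothesis give a box $[l',u']$ in the coordinates $P$ that contains $\zeta$ and has width at most $\gamma/2$. They use at most
\[4\cdot640^{t-1}\kappa|P|\le32\cdot640^{t-1}\kappa n\gamma/W\]
evaluations.

In an upward round, $l'_i\le\zeta_i\le\xi_i^*$ on $P$, and $\sum_{i\in P}(\zeta_i-l_i)>\gamma$. So replacing $l_i$ by $l_i'$ on $P$ keeps $\xi^*$ in the box and reduces the width by at least $\gamma/2$. In a downward round, the same holds when we replace $u_i$ by $u'_i$ on $P$.

Since $W>W_0/2$, a round costs at most $320\cdot640^{t-1}\kappa n\gamma/W_0$ evaluations. The values of $\gamma$ over all rounds sum to at most $2W_0$. The total is therefore at most $640^t\kappa n$.
\end{proof}

We now finish the proof of the theorem. For $\xi\in[0,\xi(X)]$, let $Y(\xi)$ consist of the best $\xi_i$ contracts of each category $i$. Put $F(\xi)=f(\xi)+\rho\,\omega(Y(\xi))$ on this box, where $\rho>0$ is so small that the second term only breaks ties. That term is separable and concave, so $F$ is \Mn-concave. Distinct sets have distinct weights, so $F$ is regular. By Lemma \ref{lem:sets}, $Y(\xi^*)=C^d(X)$. Comparing values of $F$ does not require knowing $\rho$.

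Take $t=\lceil1/\varepsilon\rceil$ and $\kappa=\max\{2,\lceil m^{1/t}\rceil\}$. The initial width is $N$. At most $\log N$ applications of Lemma \ref{lem:halve}, each with $O(m^{1+\varepsilon})$ evaluations, give a box $[l,u]\ni\xi^*$ of width less than $32^tm$.

Finally, run the bisection algorithm from Step 2, with $A=Y(l)$ and with $Y(u)\setminus Y(l)$ undecided. Condition \eqref{eq:inv} holds, so the algorithm returns $C^d(X)$. It needs at most
\[\sum_{i=1}^m\bigl(1+\log(1+u_i-l_i)\bigr)=O(tm)\]
iterations, and hence $O(tm^2)$ evaluations. \qed

\end{document}
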